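# The Price of Distrust: Optimal Privacy Wrappers for Arbitrary Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *privacy wrapper* evaluates an analyst's code on subsets of a sensitive dataset and must be differentially private whatever the code does. Linder, Raskhodnikova, Smith, and Steinke showed that, for a real-valued function with a claimed sensitivity bound, distrusting the analyst costs only a constant factor. We determine the cost for arbitrary randomized programs with arbitrary outputs.

Suppose the analyst claims that a program is $(\varepsilon_0,\delta_0)$-differentially private. The wrapper must always be $(\varepsilon,\delta)$-private, and it must reproduce the program's output distribution when the claim holds on the subsets of the input. For polynomially small $\delta$ and $\delta_0$, this is possible if and only if, up to constant factors,
$$\varepsilon_0\le \varepsilon\cdot\min\Big\{1,\ \frac{\varepsilon\log(1/\delta_0)}{\log^2(1/\delta)}\Big\}.$$
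Our wrapper deletes at most $O(\frac1\varepsilon\log\frac1\delta)$ records in each query. Our lower bound holds even with a full description of the program, and shows that the extension theorem for pure differential privacy fails for approximate and concentrated differential privacy.

We also determine, up to constants and in every dimension, the optimal Euclidean error of wrappers for vector-valued functions, both with a claimed sensitivity bound and with automated sensitivity detection.

## 1 Introduction

A curator holds a sensitive dataset $x$. An analyst submits a randomized program $M$ and asserts that it is differentially private (DP). The program might compute a table, train a model, or generate synthetic data. The curator would like to release exactly $M(x)$ if the assertion is true, and to protect the data if it is false. How much of the privacy budget does this protection consume?

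Linder, Raskhodnikova, Smith, and Steinke [LRSS25] answered the question for one kind of program: a real-valued function plus Laplace noise. Their Subset Extension wrapper loses only a constant factor. Its construction takes maxima of function values, and so relies on the order of the real line. For vectors and general outputs, the known wrappers with the same locality lose a factor of $\frac1\varepsilon\log\frac1\delta$ [KL23, GKK+23a, GKK+23b]. We find the optimal loss, and show that it depends on which kind of privacy the analyst claims.

### 1.1 Our Contributions

Throughout, $(\varepsilon,\delta)$ are the privacy parameters of the wrapper, and
$$\Lambda=\ln(1/\delta),\qquad \tau=\Lambda/\varepsilon .$$
A wrapper has *locality* $\lambda$ if each of its queries is obtained by deleting at most $\lambda$ records from $x$.

#### 1.1.1 Wrappers for Arbitrary Programs

A wrapper *enforces* a privacy claim if it is $(\varepsilon,\delta)$-DP for every $M$, and its output is distributed as $M(x)$ whenever the claim holds on the subsets of $x$. Theorems 3.1 and 5.1 show that the threshold for enforcing $(\varepsilon_0,\delta_0)$-DP is $\varepsilon_0=\Theta(\varepsilon^*)$, where
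$$\varepsilon^*=\varepsilon\cdot\min\Big\{1,\ \frac{\varepsilon\ln(1/\delta_0)}{\Lambda^2}\Big\}\tag{1}$$
and $\varepsilon^*=\varepsilon$ if $\delta_0=0$. Pure, concentrated (zCDP), and approximate DP therefore have three different prices.

**Table 1.** The weakest claims that an $(\varepsilon,\delta)$-wrapper can enforce. The middle column omits constants.

| Claim | Previous work, locality $O(\tau)$ | Optimal (this work) |
|---|---|---|
| $(\varepsilon_0,0)$-DP | $\varepsilon_0=\varepsilon^2/\Lambda$ in general; $\varepsilon_0=\varepsilon$ for scalar Laplace | $\varepsilon_0=\Theta(\varepsilon)$ |
| $\rho$-zCDP | $\sqrt\rho=\varepsilon^2/\Lambda^{3/2}$ | $\sqrt\rho=\Theta(\varepsilon^{3/2}/\Lambda)$ |
| $(\varepsilon_0,\delta^{C})$-DP | $\varepsilon_0=\varepsilon^2/\Lambda$ | $\varepsilon_0=\Theta(\varepsilon^2/\Lambda)$ |

One wrapper attains all three rows. Its locality is $O(\tau)$, with no dependence on the dataset size, the universe, or the output space. Locality $\Omega(\tau)$ is necessary already for real outputs [LRSS25].

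The lower bounds allow unlimited access to the program, so they are also statements about extension. A pure DP algorithm defined on some datasets extends to all datasets at the cost of a factor of 2 [BCSZ18]. We show that extending an approximate DP algorithm can raise $\varepsilon_0$ to about $\sqrt{\varepsilon_0\Lambda}$, even if its domain is closed under deletions. The hard datasets have size much smaller than $1/\delta$, so the result applies in the customary parameter regime.

#### 1.1.2 Vector-Valued Functions

Let $f$ take values in $\mathbb R^d$ with the Euclidean norm. We obtain tight bounds in both settings of [LRSS25] (Theorems 4.1, 4.2, and 5.2). In Table 2, $DS^f_\lambda(x)$ is the largest change in $f(x)$ caused by deleting at most $\lambda$ records.

**Table 2.** Euclidean error, with constant success probability.

| Setting | Reference | Error |
|---|---|---|
| Trusted sensitivity 1 | Standard | $O\big(\frac1\varepsilon\min\{d,\sqrt{d\Lambda}\}\big)$ |
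| Claimed sensitivity 1 | [GKK+23a] | $O\big(\frac\tau\varepsilon\sqrt{d\Lambda}\big)$ |
| Claimed sensitivity 1 | This work | $\Theta\big(\frac1\varepsilon\min\{d,\sqrt{d\Lambda\tau}\}\big)$ |
| Automated detection, locality $\lambda$ | This work | $\Theta\big(1+\frac1{\varepsilon\lambda}\min\{d,\sqrt{d\Lambda\lambda}\}\big)\cdot DS^f_\lambda(x)$ |

Thus the constant-factor guarantee of [LRSS25] persists up to dimension about $\Lambda$ and then fails. For a range of size $k$, the last row gives error $O(DS^f_\lambda(x))$ at locality $O(d/\varepsilon)+\tau2^{O(\log^*k)}$, and the linear dependence on $d$ is optimal. Afzali, Ashtiani, and Smith [AAS26] achieve this error at locality $\tilde O(d^{2.5}8^{\log^*k}\tau)$. Their output also lies in the convex hull of the nearby function values, which ours need not.

#### 1.1.3 Scope

Our results concern accuracy and locality; we make no claims about running time. A query to a randomized program returns its output distribution. For the vector-valued results, ordinary function evaluations suffice. At locality $O(\tau)$ the number of queries is $|x|^{O(\tau)}$, as in [LRSS25].

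### 1.2 Techniques

**A score on distributions.** We score every distribution $P$ by how many records must be deleted from $x$, and how many imaginary records added, before $P$ is consistent with the analyst's claim. This score has sensitivity 1 for every program.

**The Rényi center.** We next need to choose one distribution stably. Choosing an arbitrary distribution of minimum score loses a factor of $\tau$. Instead, we discount each density exponentially in its score and take the weighted power mean of largest total mass. This is a clipped and discounted version of the center associated with Sibson's information radius [Sib69, Nak19]. Its first-order optimality condition bounds a Rényi moment between the centers of neighboring datasets. When the claim is true, the center is exactly $M(x)$.

**Lower bound techniques.** Our main tool is a lifting lemma. It shows that releasing an *untrusted* function of sensitivity $O(1)$ is as hard as releasing any *trusted* function that changes by $O(\tau)$ when $\tau$ bits change. In the second problem, one bit may have influence $\sqrt\tau$ in the Euclidean norm, and $\tau$ in other norms. Such gaps between scales are a classical obstruction to Lipschitz extension [JL84, NR17].

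The new difficulty is to make the lifted function Lipschitz on *every* subset of an honest dataset. We encode a graph of large girth by datasets, so that deleting records leaves a subtree of possible vertices. We then average over a random enlargement of that subtree, chosen by supermodular maximization.

### 1.3 Related Work

**Black-box wrappers.** Jha and Raskhodnikova [JR13] initiated the study of untrusted functions. Wrappers that use only large subsets are due to Kohli and Laskowski [KL23]. Ghazi et al. extended their method to Gaussian noise [GKK+23a] and to general algorithms [GKK+23b]. With group privacy, these works give the general bounds in the middle column of Table 1. We borrow the comparison of two subsets through their intersection from [KL23], the noisy size floor from [LRSS25], and the preliminary test from [DL09]. Steinke and Steinke [SS26] study the tradeoff between queries and accuracy for scalar statistics.

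**Extensions.** The extension theorem of [BCSZ18] uses the algorithm's behavior on its entire domain. Raskhodnikova and Smith [RS16] showed that vector-valued Lipschitz extensions from bounded-degree graphs can require stretch at least some constant greater than 1. For general deletion-closed families, Corollary 5.3 gives a nearly tight polynomial lower bound.

**Robustness and inverse sensitivity.** Our scores are variants of inverse sensitivity [AD20, FDY22]. The robust-to-private reductions of [AUZ23, HKMN23] feed such scores to the exponential mechanism. The Rényi center replaces that step.

## 2 Preliminaries

Datasets are finite subsets of a universe $\mathcal U$. Two datasets are *neighbors* if they differ by one insertion or deletion. Let $\mathcal N_\lambda(x)=\{u\subseteq x:|x\setminus u|\le\lambda\}$ and $DS^f_\lambda(x)=\max_{u\in\mathcal N_\lambda(x)}\|f(x)-f(u)\|$. A family of datasets is *down-closed* if it contains all subsets of its members. A function is *$L$-Lipschitz on* a family if its values on neighbors in the family are within distance $L$.

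We assume $0<\varepsilon\le1$ and $0<\delta\le\varepsilon/4$. The letters $c$ and $C$ denote sufficiently small and sufficiently large absolute constants, which may change between occurrences.

Fix an output space with a $\sigma$-finite base measure, and identify distributions with their densities. Write $P\approx_{a,b}P'$ if $P(E)\le e^aP'(E)+b$ for all events $E$, and the same holds with $P,P'$ exchanged. Equivalently, $\int(P-e^aP')_+\le b$ and $\int(P'-e^aP)_+\le b$.

**Definition 2.1 (Programs and wrappers).** A *program* $M$ maps datasets to distributions. It is *$(a,b)$-DP on* a family if $M(u)\approx_{a,b}M(u')$ for all neighbors $u,u'$ in the family. An *$(\varepsilon,\delta)$-wrapper* is an oracle algorithm $\mathcal W$, which may output $\perp$, such that $\mathcal W^M$ is $(\varepsilon,\delta)$-DP on all datasets for every oracle $M$. It is *$\lambda$-down local* if its queries on input $x$ lie in $\mathcal N_\lambda(x)$.

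An algorithm has *error $\alpha$* for $f$ on $x$ if its output is within $\alpha$ of $f(x)$ with probability at least $2/3$. We use basic adaptive composition and two standard facts.

**Fact 2.2 (Group privacy).** If $P_0\approx_{a,b}P_1\approx_{a,b}\dots\approx_{a,b}P_j$, then $P_0\approx_{ja,\,je^{ja}b}P_j$.

For the constructions, fix
$$\eta=\frac{\varepsilon}{20},\qquad\delta_1=\frac{\delta}{40},\qquad h=\Big\lceil\frac1\eta\ln\frac1{\delta_1}\Big\rceil,\qquad\beta=3+\frac1\eta\ln\frac1{\delta_1}.$$
Then $h,\beta=\Theta(\tau)$ and $\delta_1\le\eta/8$.

**Fact 2.3 (Truncated noise).** Let $\mathsf{TL}$ be the distribution on $\{0,\dots,2h\}$ with mass proportional to $e^{-\eta|j-h|}$ at $j$. Adding or subtracting $\mathsf{TL}$ noise to an integer statistic of sensitivity 1 is $(\eta,\delta_1)$-DP.

## 3 A Privacy Wrapper for Arbitrary Programs

This section proves the upper bound in (1).

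**Theorem 3.1 (Rényi Center wrapper).** *Let $0\le\delta_0\le\delta^C$ and $\varepsilon_0\le c\varepsilon^*$. For every universe and output space, there is a $\lambda$-down local $(\varepsilon,\delta)$-wrapper $\mathcal W$, with $\lambda=O(\tau)$, such that $\mathcal W^M(x)$ has distribution exactly $M(x)$ whenever $M$ is $(\varepsilon_0,\delta_0)$-DP on $\mathcal N_\lambda(x)$.*

Section 3.1 turns a score on distributions into a private sample. Section 3.2 obtains a score from an untrusted program.

### 3.1 The Center of a Score and Its Properties

Fix an integer $T\ge16h$ and a number $B$ with $\eta\le B\le\eta T/10$. Set $\gamma=e^{-8\beta B}$. Since $e^{-\beta B}\le\delta_1\le\eta/8$ and $\beta e^{-\beta B}\le1/\eta$, we have
$$4\beta\gamma e^{5\beta B}\le1\qquad\text{and}\qquad e^B\gamma/\eta\le\delta_1.\tag{2}$$

A *score* is a function $s$ from a fixed set of distributions to $\{0,1,\dots\}\cup\{\infty\}$. Let $s_*=\min s$. The distributions with $s(P)\le T$ are the *candidates*. The score is *coherent* if $P\approx_{B,\gamma}P'$ for all candidates $P,P'$.

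**Definition 3.2 (Center).** Let $s$ be coherent with $s_*\le T/2$. Choose a *reference* $R$ with $s(R)=s_*$. For each candidate $P$, define
$$\bar P=\min\{\max\{P,e^{-B}R\},e^BR\},\qquad w_P=e^{-\eta(s(P)-s_*)},\qquad\tilde P=w_P\bar P .$$
Let $\mathcal K$ be the closed convex hull in $L^2(R)$ of the functions $(\tilde P/R)^\beta$. Let $\phi^*$ maximize $\int\phi^{1/\beta}R$ over $\phi\in\mathcal K$. Put $q=(\phi^*)^{1/\beta}R$ and $Z=\int q$. The *center* of $s$ is the distribution $Q=q/Z$.

The functions in $\mathcal K$ are uniformly bounded and bounded away from zero. So $\mathcal K$ is weakly compact and the objective is concave and continuous, which implies that the maximum is attained. Integrals with negative powers of $q$ or $R$ are over $\{R>0\}$.

**Lemma 3.3 (Structure of the center).** *We have $Z\ge1$ and $e^{-2B}R\le q\le e^BR$ almost everywhere. Every candidate $P$ satisfies*
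$$\int|\bar P-P|\le2\gamma\qquad\text{and}\qquad\int\tilde P^\beta q^{1-\beta}\le Z.\tag{3}$$

*Proof.* The candidate $R$ puts the constant function 1 in $\mathcal K$, so $Z\ge1$. Each generator $\phi$ of $\mathcal K$ satisfies $\operatorname{ess\,sup}\phi\le e^{\beta B}$ and $\operatorname{ess\,sup}\phi\le e^{2\beta B}\operatorname{ess\,inf}\phi$. These conditions define a closed convex set, so $\phi^*$ satisfies them. Since $\operatorname{ess\,sup}(q/R)\ge Z\ge1$, the bounds on $q$ follow.

The first inequality in (3) holds because $P\approx_{B,\gamma}R$. For the second, let $\phi=(\tilde P/R)^\beta$. The derivative of the objective at $\phi^*$ in the direction $\phi-\phi^*$ is
$$\frac1\beta\int(\phi^*)^{1/\beta-1}(\phi-\phi^*)R=\frac1\beta\Big(\int\tilde P^\beta q^{1-\beta}-Z\Big),$$
and it is nonpositive by optimality. ∎

The next two proofs use the following consequence of convexity, valid for $a,b\ge0$:
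$$a^\beta\le b^\beta+\beta a^{\beta-1}(a-b)_+.\tag{4}$$

**Lemma 3.4 (Stability).** *Let $s,s'$ be coherent scores that differ by at most 1 everywhere, with $s_*,s'_*\le T/2$. Then their centers satisfy $Q\approx_{7\eta,5\delta_1}Q'$.*

*Proof.* Primes mark the objects built from $s'$. Since $s(R')\le T/2+1\le T$, we have $R\approx_{B,\gamma}R'$. Let $G=\{0<R'\le e^{2B}R\}$. Outside $G$,
$$(R'-e^BR)_+\ge(1-e^{-B})R'\ge\eta R'/2.$$
Hence $R'(G^c)\le2\gamma/\eta$. By Lemma 3.3 and (2), $q'(G^c)\le2\delta_1$.

We claim that every candidate $P$ of $s'$ satisfies
$$\int_G(\tilde P')^\beta q^{1-\beta}\le2e^{2\eta\beta}Z.\tag{5}$$
On $G$, we have $\tilde P'\le w'_Pe^BR'\le w'_Pe^{3B}R\le w'_Pe^{5B}q$.

*Case 1: $s'(P)=T$.* Then $w'_P\le e^{-\eta T/2}\le e^{-5B}$. So $\tilde P'\le q$ on $G$, and the integral is at most $Z$.

*Case 2: $s'(P)<T$.* Then $P$ is also a candidate of $s$, and $w'_P\le\min\{1,e^{2\eta}w_P\}$. Therefore $(\tilde P'-e^{2\eta}\tilde P)_+\le|\bar P'-\bar P|$, which has integral at most $4\gamma$ by (3). Apply (4) with $a=\tilde P'$ and $b=e^{2\eta}\tilde P$. By (3) and (2),
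$$\int_G(\tilde P')^\beta q^{1-\beta}\le e^{2\eta\beta}Z+4\gamma\beta e^{5\beta B}\le2e^{2\eta\beta}Z.$$
This proves (5).

The left side of (5) is a bounded linear functional of $(\tilde P'/R')^\beta\in L^2(R')$, because $R'/q$ is bounded on $G$. The inequality therefore extends to all of $\mathcal K'$, giving $\int_G(q')^\beta q^{1-\beta}\le2e^{2\eta\beta}Z$. By Markov's inequality,
$$q'\big(G\cap\{q'>e^{3\eta}q\}\big)\le2e^{2\eta\beta-3\eta(\beta-1)}Z=2\delta_1Z.$$
Thus $q'(E)\le e^{3\eta}q(E)+4\delta_1Z$ for every event $E$. Taking $E$ to be the whole space gives $Z'\le e^{4\eta}Z$, and by symmetry $Z\le e^{4\eta}Z'$. Dividing by $Z'$ gives $Q'(E)\le e^{7\eta}Q(E)+5\delta_1$. The other direction is symmetric. ∎

**Lemma 3.5 (Exactness).** *Let $s$ be coherent. Suppose $R$ is the unique distribution of score 0, and $P\approx_{\eta s(P)/2,\,\gamma}R$ for every candidate $P$. Then the center is $R$.*

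*Proof.* Let $P$ be a candidate with $j=s(P)\ge1$. Since $\bar P\le\max\{P,R\}$, we have $\int(\bar P-e^{\eta j/2}R)_+\le\gamma$. By (4) and (2),
$$\int\tilde P^\beta R^{1-\beta}\le e^{-\beta\eta j}\big(e^{\beta\eta j/2}+\beta e^{\beta B}\gamma\big)\le2e^{-\beta\eta/2}\le1.$$
For $P=R$ the integral equals 1. Hence $\int\phi R\le1$ for every $\phi\in\mathcal K$. By Jensen's inequality, $\int\phi^{1/\beta}R\le1$, with equality only for $\phi=1$. So $\phi^*=1$. ∎

> **Algorithm 1: Sample from the Center.** Input: a coherent score $s$.
> 1. Draw $N\sim\mathsf{TL}$. If $s_*+N>T/2-1$, return $\perp$.
> 2. Return a sample from the center of $s$.

**Lemma 3.6.** *On coherent scores that differ by at most 1 everywhere, the output distributions of Algorithm 1 satisfy $\approx_{8\eta,6\delta_1}$. If $s_*\le T/4$, the algorithm never returns $\perp$.*

*Proof.* The test is $(\eta,\delta_1)$-DP by Fact 2.3. If it can pass for either score, then both minima are at most $T/2$, and Lemma 3.4 applies. Composition gives the first statement. The second holds because $T/4+2h\le T/2-1$. ∎

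### 3.2 Scoring an Untrusted Program

Join two distributions by an edge if they satisfy $\approx_{\varepsilon_0,\delta_0}$. Let $\operatorname{hop}$ be the shortest-path distance in this graph.

**Definition 3.7.** Fix $M$ and $\ell\in\mathbb Z$. A *witness* for a distribution $P$ at $x$ is a pair $(z,j)$, with $z\subseteq x$ and $j$ a nonnegative integer, such that
$$\operatorname{hop}(P,M(u))\le j+|z\setminus u|\qquad\text{for all }u\subseteq z\text{ with }|u|\ge\ell.$$
Its *cost* is $|x\setminus z|+j$. Let $s_x(P)$ be the least cost of a witness, or $\infty$ if there is none.

The number $j$ counts the imaginary records from Section 1.2.

**Lemma 3.8.** *For every program $M$:*
1. *If $x,x'$ are neighbors, then $s_x$ and $s_{x'}$ differ by at most 1 everywhere.*
2. *If $s_x(P)+s_x(P')\le|x|-\ell$, then $\operatorname{hop}(P,P')\le s_x(P)+s_x(P')$.*

*Proof.* Let $x'=x\cup\{r\}$. A witness at $x$ is a witness at $x'$ that costs one more. Conversely, let $(z,j)$ be a witness at $x'$. If $r\notin z$, it is a cheaper witness at $x$. If $r\in z$, then $(z\setminus\{r\},j+1)$ is a witness at $x$ that costs one more. This proves Item 1.

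For Item 2, take optimal witnesses $(z,j)$ and $(z',j')$. Then $|z\cap z'|\ge|x|-|x\setminus z|-|x\setminus z'|\ge\ell$. Passing through $M(z\cap z')$ gives
$$\operatorname{hop}(P,P')\le j+|z\setminus z'|+j'+|z'\setminus z|\le s_x(P)+s_x(P').\qquad∎$$

### 3.3 Proof of Theorem 3.1

Set $T=16h$ and $B=\max\{\eta,2T\varepsilon_0\}$. For small $c$ we have $\varepsilon_0\le\eta/20$, so $B\le\eta T/10$.

> **Algorithm 2: Rényi Center Wrapper.** Input: $x$ and query access to $M$.
> 1. Release $\ell=|x|-2T-1-N$, where $N\sim\mathsf{TL}$.
> 2. Run Algorithm 1 on the score $s_x$ of Definition 3.7.

We first check that
$$2Te^B\delta_0\le\gamma.\tag{6}$$
It suffices that $\ln(1/\delta_0)\ge\ln(2T)+9\beta\eta+18\beta T\varepsilon_0$. The right side is $O(\Lambda)+O(\tau^2\varepsilon_0)$. The hypotheses give $\Lambda\le\ln(1/\delta_0)/C$ and $\tau^2\varepsilon_0\le c\ln(1/\delta_0)$, so (6) holds.

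**Privacy.** Step 1 is $(\eta,\delta_1)$-DP. Fix neighbors $x,x'$ and a value $\ell$ that is possible for either of them. Then $|x|-\ell$ and $|x'|-\ell$ are at least $2T$. By Lemma 3.8, any two candidates of $s_x$ are within $2T$ hops, and the same holds for $s_{x'}$. By Fact 2.2 and (6), both scores are coherent. Lemmas 3.8 and 3.6 and composition show that the wrapper is $(9\eta,7\delta_1)$-DP. In particular, it is $(\varepsilon/2,\delta/2)$-DP.

**Locality.** The score depends only on $M(u)$ for $u\subseteq x$ with $|u|\ge\ell$. So we can take $\lambda=2T+2h+1=O(\tau)$.

**Accuracy.** Suppose $M$ is $(\varepsilon_0,\delta_0)$-DP on $\mathcal N_\lambda(x)$. Then $(x,0)$ is a witness for $M(x)$, so $s_x(M(x))=0$ and the test passes. By Lemma 3.8, every candidate $P$ satisfies $\operatorname{hop}(P,M(x))\le s_x(P)$. Fact 2.2, (6), and $\varepsilon_0\le\eta/2$ now give the hypotheses of Lemma 3.5 with $R=M(x)$. ∎

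## 4 Privacy Wrappers for Vector-Valued Functions

We now derive the upper bounds in Table 2. Norms in this section are Euclidean.

**Theorem 4.1 (Claimed sensitivity bound).** *There is a $\lambda$-down local $(\varepsilon,\delta)$-wrapper for $\mathbb R^d$-valued functions, with $\lambda=O(\tau)$, that has error $O\big(\frac1\varepsilon\min\{d,\sqrt{d\Lambda\tau}\}\big)$ on $x$ whenever $f$ is 1-Lipschitz on $\mathcal N_\lambda(x)$.*

*Proof.* Let $\varepsilon_0=c\varepsilon$ and $\ln(1/\delta_0)=C\Lambda\tau$, so that $\varepsilon^*=\varepsilon$. Apply Theorem 3.1 to the program that adds noise to $f$, using the better of two noise distributions.

- Noise with density proportional to $e^{-\varepsilon_0\|y\|}$ gives $(\varepsilon_0,0)$-DP wherever $f$ is 1-Lipschitz. Its expected norm is $d/\varepsilon_0$ [HT10].
- Gaussian noise with standard deviation $\sqrt{2\ln(1.25/\delta_0)}/\varepsilon_0$ per coordinate gives $(\varepsilon_0,\delta_0)$-DP there. Its expected norm is $O(\sqrt{d\Lambda\tau}/\varepsilon)$. ∎

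**Theorem 4.2 (Automated sensitivity detection).** *Let $\mathcal Y\subset\mathbb R^d$ have size $k\ge2$, and let $\lambda\ge\tau2^{C\log^*k}$. There is a $\lambda$-down local $(\varepsilon,\delta)$-wrapper that, for every $\mathcal Y$-valued $f$ and every $x$, has error*
$$O\Big(1+\frac{\min\{d,\sqrt{d\Lambda\lambda}\}}{\varepsilon\lambda}\Big)\cdot DS^f_\lambda(x).$$

We select the noise scale using the following known result.

**Lemma 4.3 (Shifted inverse mechanism; [LRSS25, Lemma 3.2], building on [FDY22]).** *There is $\lambda_1=\tau2^{O(\log^*k)}$ with the following property. For monotone real functions $r$ with a given range of size at most $k^2$, there is an $(\varepsilon/2,\delta/2)$-DP, $\lambda_1$-down local mechanism whose output $\hat r$ satisfies $\min_{z\in\mathcal N_{\lambda_1}(x)}r(z)\le\hat r\le r(x)$ with probability at least $0.99$.*

*Proof of Theorem 4.2.* Set $T=\lfloor\lambda/3\rfloor\ge\max\{16h,4\lambda_1\}$ and $B=\eta T/10\ge1$. Release $\ell$ as in Algorithm 2. Let $r(z)$ be the diameter of $\{f(u):u\subseteq z,\ |u|\ge\ell\}$, or 0 if this set is empty. The function $r$ is monotone. Release $\hat r\ge0$ using Lemma 4.3.

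For $y\in\mathbb R^d$, let $P_y$ be the distribution of $y$ plus noise. If $d\le\Lambda\lambda$, the noise has density proportional to $\exp(-B\|\cdot\|/(2\hat r))$. Otherwise, it is $N(0,\sigma^2I)$ with $\sigma=16\hat r\sqrt{\beta/B}$. (If $\hat r=0$, use point masses at $y\in\mathcal Y$ and the counting measure.) Run Algorithm 1 on the score
$$s_x(P_y)=\min\{|x\setminus z|:\ z\subseteq x,\ \|y-f(u)\|\le\hat r\text{ for all }u\subseteq z\text{ with }|u|\ge\ell\}.$$

**Privacy.** The condition on $z$ is inherited by its subsets, so the score has sensitivity 1. Two candidates $P_y,P_{y'}$ satisfy $\|y-y'\|\le2\hat r$, by the intersection argument of Lemma 3.8.

For the first noise distribution, this gives $P_y\approx_{B,0}P_{y'}$. For the second, the privacy loss is distributed as $N(\mu^2/2,\mu^2)$ with $\mu^2\le B/(64\beta)$. It exceeds $B$ with probability at most $e^{-B^2/(8\mu^2)}\le\gamma$. So the score is coherent, and privacy follows from Lemma 3.6 and composition.

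**Locality.** Every query is a subset of $x$ of size at least $\ell\ge|x|-\lambda$.

**Accuracy.** Suppose the guarantee of Lemma 4.3 holds. Then $\hat r\le2DS^f_\lambda(x)$, and some $z\in\mathcal N_{\lambda_1}(x)$ has $r(z)\le\hat r$. Hence $s_x(P_{f(z)})\le T/4$, and the test passes. The reference is some $P_y$ with $\|y-f(x)\|\le3DS_\lambda^f(x)$.

By Lemma 3.3, the center satisfies $Q\le e^BP_y$. So it suffices to bound the noise except with probability $e^{-B-3}$. In the first case, the Gamma tail bound gives $O(\hat r(d+B)/B)$. In the second case, $d\ge B$, and the Gaussian tail bound gives $O(\sigma\sqrt d)$. Substituting $B=\Theta(\varepsilon\lambda)$ and $\beta=\Theta(\tau)$ completes the proof. ∎

## 5 Lower Bounds

This section shows that all three wrappers are optimal. **Throughout the section, assume $\varepsilon\le c$ and $\delta\le\varepsilon^C$.** The algorithms in the statements may depend arbitrarily on the program or function.

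**Theorem 5.1 (Lower bound for programs).** *Let $0\le\delta_0\le\delta$ and $\varepsilon_0\ge C\varepsilon^*$. There are a down-closed family $\mathcal H$ of datasets of size at most $\delta^{-1/4}$ and a program $M$ that is $(\varepsilon_0,\delta_0)$-DP on $\mathcal H$, such that no $(\varepsilon,\delta)$-DP algorithm is within total variation distance $1/2$ of $M$ on every dataset in $\mathcal H$.*

**Theorem 5.2 (Lower bounds for vectors).** *Let $d\ge1$.*
1. *There are a down-closed family $\mathcal H$ of datasets of size at most $d^3\delta^{-1/4}$ and an $\mathbb R^d$-valued $f$ that is 1-Lipschitz on $\mathcal H$, such that every $(\varepsilon,\delta)$-DP algorithm with error $\alpha$ on all of $\mathcal H$ has $\alpha=\Omega\big(\frac1\varepsilon\min\{d,\sqrt{d\Lambda\tau}\}\big)$.*
2. *For every integer $\lambda\ge\tau$, there is an $\mathbb R^d$-valued $f$ on a finite universe with $DS^f_\lambda\le1$ everywhere, such that every $(\varepsilon,\delta)$-DP algorithm with error $\alpha$ on all datasets has $\alpha=\Omega\big(1+\frac1{\varepsilon\lambda}\min\{d,\sqrt{d\Lambda\lambda}\}\big)$.*

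These bounds also apply to down-local wrappers that are only required to work when the claim holds globally. On input $x\in\mathcal H$, such a wrapper cannot distinguish $M$ from the globally private program $w\mapsto M(w\cap x)$. The same argument applies to $f$.

**Corollary 5.3.**
1. *The threshold for enforcing $\rho$-zCDP is $\rho=\Theta(\varepsilon^3/\Lambda^2)$.*
2. *For large $d$, there is a 1-Lipschitz map from a down-closed family to Euclidean $\mathbb R^d$ whose extensions to all datasets all have Lipschitz constant $\Omega(\sqrt{d/\log d})$. Coordinatewise extension achieves $\sqrt d$.*

*Proof.* A $\rho$-zCDP guarantee implies $(\rho+2\sqrt{\rho\ln(1/\delta_0)},\delta_0)$-DP [BS16]. Theorem 3.1 with $\ln(1/\delta_0)=C\Lambda\tau$ therefore handles $\rho\le c\varepsilon^3/\Lambda^2$. Conversely, the $\rho$-zCDP Gaussian mechanism has error $O(\sqrt{d/\rho})$. Theorem 5.2(1) with $d=\lceil\Lambda\tau\rceil$ then forces $\rho=O(\varepsilon^3/\Lambda^2)$.

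For Item 2, take $\varepsilon=1/d$ and $\delta=d^{-C}$ in Theorem 5.2(1). Adding Gaussian noise to an $L$-Lipschitz extension gives error $O(L\sqrt{d\log d}/\varepsilon)$, which must be $\Omega(d/\varepsilon)$. ∎

For the proofs of the two theorems, fix
$$D=\lfloor\tau/4\rfloor,\qquad p=\delta^{1/50}.$$
Our assumptions ensure that $D\ge1$, $\tau\le p^{-1/4}$, $p\le\varepsilon^4$, and $\sqrt\delta\le\varepsilon p$. On the cube $\{\pm1\}^m$, distance means Hamming distance, and privacy refers to flipping one coordinate.

### 5.1 The Lifting Lemma

**Lemma 5.4 (Lifting).** *Let $m\ge\max\{D,2\}$. Let $g$ map $\{\pm1\}^m$ into a normed space, with $\|g(z)-g(z')\|\le D$ whenever $z,z'$ are within distance $D$. Then there are a finite universe, a function $f$ with values in the convex hull of the image of $g$, a down-closed family $\mathcal H$, and distributions $\mu_z$ on datasets, with the following properties.*
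1. *The function $f$ is 9-Lipschitz on $\mathcal H$. Datasets in $\mathcal H$ or in the support of $\mu_z$ have size $O(m^3)$.*
2. *For adjacent $z,z'$, the distributions $\mu_z,\mu_{z'}$ have a coupling in which the datasets differ by replacing one record.*
3. *For each $z$, with probability at least $2/3$ over $x\sim\mu_z$, there is $u\in\mathcal H\cap\mathcal N_D(x)$ with $\|f(u)-g(z)\|\le4D$.*

*Proof.* Splitting a path into pieces of length $D$ shows that
$$\|g(z)-g(z')\|\le D\lceil j/D\rceil\le j+D\quad\text{when $z,z'$ are within distance }j.\tag{7}$$

**A graph of large girth.** We use a standard construction (see [Big88]). Consider the words over $[m]$ of length at most $25m$ with no two equal consecutive letters. Let $\sigma_i$ act on a word by deleting its last letter if that letter is $i$, and otherwise by appending $i$ if the length permits. Let $\sigma_i$ also act on the cube by flipping coordinate $i$.

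These involutions generate a finite group $\Gamma$. Its Cayley graph, with edges $\{a,a\sigma_i\}$, is $m$-regular. It has girth greater than $25m$, because the product of generators along any nonempty word as above moves the empty word. The action on the cube gives a surjection $\pi:\Gamma\to\{\pm1\}^m$ such that $\pi(a\sigma_i)$ is $\pi(a)$ with coordinate $i$ flipped.

**A random coloring.** Let $n=25600m^3$. Let $\kappa$ assign independent uniform colors in $[n]$ to the edges. For $F\subseteq[n]$, let $S_a(F)$ be the set of vertices reachable from $a$ along edges with colors in $F$. Call $a$ *good* for $\kappa$ if
$$|S_a(F)|\le2|F|+1\qquad\text{whenever }|F|\le12m.$$

If $a$ is not good, then it lies in a subtree with $j\le25m$ edges and fewer than $j/2$ colors. There are at most $(4m)^j$ subtrees with $j$ edges containing $a$. Each has so few colors with probability at most $2^j(j/n)^{j/2}$. Hence each fixed $a$ fails to be good with probability at most $\sum_{j\ge1}4^{-j}=1/3$.

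**The datasets.** We use the $\mathbb Z/2$-homology cover of the graph, as in [AGS12]. Let $\Omega$ consist of the edge sets $\omega$ whose set of odd-degree vertices is $\{1\}\triangle\{a\}$ for some $a=a(\omega)\in\Gamma$. Define a dataset with one record per color:
$$x(\kappa,\omega)=\{(\kappa,i,\omega\cap\kappa^{-1}(i)):i\in[n]\}.$$
To sample from $\mu_z$, choose $\kappa$ uniformly, and independently choose $\omega$ uniformly subject to $\pi(a(\omega))=z$.

Toggling the edge $\{a(\omega),a(\omega)\sigma_i\}$ is an involution of $\Omega$. It flips coordinate $i$ of $z$ and replaces one record. This proves Item 2.

**Stable subtrees.** Fix $\kappa$, a good vertex $a$, and a color set $E$ with $|E|\le3m$. For $\theta\in[0,1/4]$, define
$$\Psi_\theta(F)=\theta|S_a(F)|-|F|,\qquad V_E(\theta)=\max\{\Psi_\theta(F):F\supseteq E,\ |F|\le12m\}.$$
Goodness gives $\Psi_\theta(F)\le\frac14-\frac12|F|$, while $\Psi_\theta(E)\ge-|E|$. So every maximizer has size at most $2|E|\le6m$.

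Let $\theta$ be irrational. Let $F,F'$ be maximizers for $E\subseteq E'$, respectively, where $|E'|\le3m$. The set $S_a(F\cup F')$ has at most $25m$ vertices, so it induces a tree. Paths in a tree are unique, so $S_a(F\cap F')=S_a(F)\cap S_a(F')$. Also $S_a(F\cup F')\supseteq S_a(F)\cup S_a(F')$. Hence
$$\Psi_\theta(F\cup F')+\Psi_\theta(F\cap F')\ge\Psi_\theta(F)+\Psi_\theta(F').$$
We now follow the monotonicity argument of Topkis [Top78]. Since $F\cap F'$ is feasible for $E$, the inequality shows that $F\cup F'$ is a maximizer for $E'$. Irrationality of $\theta$ forces $|F\cup F'|=|F'|$, so $F\subseteq F'$. Taking $E=E'$ shows that the maximizer $F$ is unique.

Write $S_E^\theta=S_a(F)$. We have shown that $S^\theta_E\subseteq S^\theta_{E'}$. The function $V_E$ is piecewise linear with slope $|S_E^\theta|$, and $V_E(0)=-|E|$. Therefore
$$\int_0^{1/4}|S^\theta_E|\,d\theta=V_E(1/4)+|E|.$$
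Since $V_{E'}\le V_E$, for uniform $\theta\in[0,1/4]$ and $|E'|=|E|+1$ we obtain
$$\mathbb E_\theta\,|S^\theta_{E'}\setminus S^\theta_E|\le4.\tag{8}$$

**The function.** Call a dataset $w$ *admissible* if it is obtained from some $x(\kappa,\omega)$, with $a=a(\omega)$ good, by deleting the records with colors in a set $E$ of size at most $3m$. Define
$$\bar g(w)=\mathbb E_\theta\Big[\frac1{|S^\theta_E|}\sum_{b\in S^\theta_E}g(\pi(b))\Big].$$

This does not depend on the representation of $w$. Indeed, $w$ determines $\kappa$ and $E$. If also $w\subseteq x(\kappa,\omega')$, then all edges of $\omega\triangle\omega'$ have colors in $E$. By the degree condition, these edges contain a path from $a(\omega)$ to $a(\omega')$. So $S_{a(\omega)}(F)=S_{a(\omega')}(F)$ for all $F\supseteq E$.

Fix a value $g_0$ of $g$. For admissible $w$, set
$$f(w)=g_0+\min\Big\{1,\frac{3m-|E|}{2m}\Big\}\big(\bar g(w)-g_0\big).$$
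For all other $w$, set $f(w)=g_0$.

**The family.** For each $x(\kappa,\omega)$ with $a=a(\omega)$ good, choose a path with $D$ edges starting at $a$. Delete the records whose colors appear on this path, and call the result an *anchor*. Let $\mathcal H$ consist of all subsets of anchors.

At an anchor $u$ we have $|E|\le D\le m$, so $f(u)=\bar g(u)$. Each $S^\theta_E$ is connected, contains $a$, and has at most $4D+1$ vertices. By (7), $\|f(u)-g(\pi(a))\|\le4D$. This proves Item 3.

For Item 1, let $w'\subset w$ be neighboring subsets of an anchor, with missing color sets $E'\supset E$. If $|E|\ge3m$, then $f(w)=f(w')=g_0$. Otherwise both sets are admissible. The connected set $S'=S^\theta_{E'}$ contains the anchor's path, so $|S'|\ge D$. By (7), the set $g(\pi(S'))$ has diameter at most $2|S'|$. Thus the averages over $S=S^\theta_E$ and over $S'$ differ by at most
$$\frac{|S'\setminus S|}{|S'|}\cdot2|S'|=2|S'\setminus S|.$$
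By (8), $\|\bar g(w)-\bar g(w')\|\le8$. Also $\|\bar g(w)-g_0\|\le2m$ by (7), so the change in the scalar factor contributes at most 1. Hence $\|f(w)-f(w')\|\le9$. ∎

Group privacy transfers only a small success probability from an anchor to $x$. The next lemma amplifies it.

**Lemma 5.5 (Reduction to the cube).** *In the setting of Lemma 5.4, let $\mathcal A$ be $(\varepsilon,\delta)$-DP, and let $Y_z$ be a set of outputs for each $z$. Suppose $\Pr[\mathcal A(u)\in Y_z]\ge1/3$ whenever $u\in\mathcal H$ and $\|f(u)-g(z)\|\le4D$. Let $\operatorname{dist}_z(y)$ be the distance from $z$ to the nearest $z'$ with $y\in Y_{z'}$, or $\infty$ if there is none. Then there is a $(7\varepsilon,\sqrt\delta)$-DP algorithm $\mathcal B$ on the cube with $\mathbb E[\operatorname{dist}_z(\mathcal B(z))]\le\tau$ for all $z$.*

*Proof.* Let $A_z$ be the law of $\mathcal A(x)$ for $x\sim\mu_z$. By Item 2 of Lemma 5.4, $A_z\approx_{2\varepsilon,4\delta}A_{z'}$ for adjacent $z,z'$. By Item 3 and Fact 2.2,
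$$A_z(Y_z)\ge\tfrac23\big(\tfrac13e^{-\varepsilon D}-D\delta\big)\ge\delta^{1/4}/5.$$

Let $\tilde A_z$ be the measure $A_z$ weighted by $e^{-\varepsilon\operatorname{dist}_z(y)}$, and let $\mathcal B(z)$ be its normalization. For adjacent $z,z'$ and every event $E$,
$$\tilde A_z(E)\le e^{3\varepsilon}\tilde A_{z'}(E)+4\delta.$$
Both total masses are at least $\delta^{1/4}/5$, so their ratio is at most $e^{3\varepsilon}+20\delta^{3/4}\le e^{4\varepsilon}$. Hence $\mathcal B$ is $(7\varepsilon,20\delta^{3/4})$-DP, and $20\delta^{3/4}\le\sqrt\delta$.

Finally, $\mathbb E[e^{\varepsilon\operatorname{dist}_z(\mathcal B(z))}]\le5\delta^{-1/4}\le e^{\Lambda}$. Jensen's inequality gives the stated bound. ∎

### 5.2 Sparse Randomized Response and the Proof of Theorem 5.1

Let $m=\lceil p^{-4}\rceil$, and give $\mathbb R^m$ the norm $\frac12\max\{\|v\|_1,D\|v\|_\infty\}$. The map $g(z)=z$ satisfies the hypothesis of Lemma 5.4. The resulting $f$ takes values in $[-1,1]^m$, and the datasets have size $O(\delta^{-12/50})\le\delta^{-1/4}$.

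Let $\nu=100\varepsilon\le1/2$. The program $M(w)$ outputs $y\in\{-1,0,1\}^m$ with independent coordinates, where
$$\Pr[y_i=0]=1-p,\qquad\Pr[y_i=\pm1]=\tfrac p2\big(1\pm\nu f_i(w)\big).$$

**The claim holds on $\mathcal H$.** For neighbors $w,w'\in\mathcal H$, the vector $v=f(w)-f(w')$ satisfies $\|v\|_1\le18$ and $\|v\|_\infty\le18/D$. The absolute privacy loss at $y$ is at most
$$2\nu\sum_{i:y_i\ne0}|v_i|=\frac{36\nu}{D}X,\qquad\text{where }X=\sum_{i:y_i\ne0}\frac{D|v_i|}{18}.$$
We always have $X\le D$. Under either input, $X$ is a sum of independent $[0,1]$-valued variables with total mean at most $pD$. If $\delta_0>0$, let $K=\lceil100\ln(1/\delta_0)/\Lambda\rceil$. The Chernoff bound gives
$$\Pr[X\ge K]\le(epD)^K\le p^{K/2}\le\delta_0.$$
If $\delta_0=0$, let $K=\infty$. In both cases $M$ is $(36\nu\min\{1,K/D\},\delta_0)$-DP on $\mathcal H$, and $36\nu\min\{1,K/D\}=O(\varepsilon^*)$.

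**No private algorithm imitates $M$.** Define
$$Y_z=\{y\in\{-1,0,1\}^m:\ \|y\|_1\le2pm,\ \langle y,z\rangle\ge\nu pm/2\}.$$
Suppose $\|f(u)-z\|\le4D$, so that $\|f(u)-z\|_1\le8D$. For $y\sim M(u)$, we have $\mathbb E\langle y,z\rangle\ge\nu p(m-8D)\ge\frac34\nu pm$ and $\mathbb E\|y\|_1=pm$. Both variances are at most $pm$. Since $\nu^2pm\ge p^{-2}$, Chebyshev's inequality gives $\Pr[y\in Y_z]\ge0.9$.

An $(\varepsilon,\delta)$-DP algorithm within total variation distance $1/2$ of $M$ on $\mathcal H$ would therefore satisfy the hypothesis of Lemma 5.5. Let $\mathcal B$ be the resulting algorithm, let $z$ be uniform, and let $y\sim\mathcal B(z)$. Almost surely $y$ lies in some $Y_{z'}$, so $\|y\|_1\le2pm$. Moreover,
$$\mathbb E\langle y,z\rangle\ge\nu pm/2-2\tau\ge25\varepsilon pm.$$
On the other hand, privacy gives $\Pr[y_iz_i=1]\le e^{7\varepsilon}\Pr[y_iz_i=-1]+\sqrt\delta$ for each $i$. Summing over $i$,
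$$\mathbb E\langle y,z\rangle\le8\varepsilon\,\mathbb E\|y\|_1+m\sqrt\delta\le17\varepsilon pm.$$
This is a contradiction. ∎

### 5.3 Signed Sums and the Proof of Theorem 5.2

We need vectors whose short signed sums are small, but whose full signed sum is hard to release. The proof is a tracing argument in the tradition of [BUV14]. The usual way to gain a factor of $\sqrt\Lambda$ is to repeat records [SU16], which would make short sums large. We use a tail statistic instead.

**Lemma 5.6.** *Let $d\ge C\Lambda$ and $m=\lceil dp^{-4}\rceil$. There are $v_1,\dots,v_m\in\mathbb R^d$ with the following properties.*
1. *For all $j\ge1$, every signed sum of at most $j$ distinct $v_i$ has norm at most $L_j=C(\sqrt{jd}+j\sqrt\Lambda)$.*
2. *If a $(7\varepsilon,\sqrt\delta)$-DP algorithm outputs, for every $z$, a point within $\alpha$ of $\sum_iz_iv_i$ with probability at least $1/2$, then $\alpha=\Omega(d\sqrt\Lambda/\varepsilon)$.*

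*Proof.* **The vectors.** Draw the $v_i$ independently from $N(0,I)$. Each of the following holds with probability at least $0.9$.

- Item 1 holds. There are at most $(2em/j)^j=e^{O(d+j\Lambda)}$ signed sums of $j$ vectors, and each has norm above $\sqrt j(\sqrt d+r)$ with probability at most $e^{-r^2/2}$. Take $r^2=C(d+j\Lambda)$ and a union bound.
- Every $i$ satisfies $\|v_i\|^2\ge d/2$. This fails with probability at most $me^{-d/16}$.
- For uniform $z$, the expected supremum over halfspaces $H$ of $\big|\frac1m|\{i:z_iv_i\in H\}|-\Pr[N(0,I)\in H]\big|$ is at most $C\sqrt{d/m}\le\varepsilon p$. Indeed, the $z_iv_i$ are independent Gaussians, and the expected uniform deviation for a class of VC dimension $d+1$ is $O(\sqrt{d/m})$ [Ver18, Theorem 8.3.23]. Apply Markov's inequality.

Fix vectors with all three properties. Choose $t$ with $\Pr[N(0,1)>t]=p$. Then $t=\Theta(\sqrt\Lambda)$, $t\ge1$, and $4t^2\le d/4$.

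**The statistic.** Let $z$ be uniform, and let $y$ be the algorithm's output, with $\perp$ replaced by 0. Put $\xi=\sum_jz_jv_j-y$ and $\xi_i=\xi-z_iv_i$. By adding arbitrarily small continuous noise to $y$, we may assume that these vectors are nonzero. Define
$$a_i=\langle z_iv_i,\ \xi/\|\xi\|\rangle,\qquad b_i=\langle z_iv_i,\ \xi_i/\|\xi_i\|\rangle.$$
Let $\varphi$ be the angle between $\xi$ and $\xi_i$. The vectors $\xi$ and $z_iv_i$ have the same component orthogonal to $\xi_i$. Therefore
$$a_i-b_i=(\|\xi\|+\|\xi_i\|)(1-\cos\varphi)\ge\frac{\|\xi\|\sin^2\varphi}{2}=\frac{\|v_i\|^2-b_i^2}{2\|\xi\|}\ge0.\tag{9}$$

Let $\Delta=\min\{t,d/(8\alpha)\}$. If $\|\xi\|\le\alpha$ and $b_i>t$, then $a_i>t+\Delta$. For $b_i>2t$ this follows from $a_i\ge b_i$. For $b_i\le2t$ it follows from (9), since $\|v_i\|^2-b_i^2\ge d/4$.

Now let $i$ be uniform in $[m]$. The halfspace property, $a_i\ge b_i$, and the bound $\Pr[N(0,1)>t+\Delta]\le e^{-t\Delta}p$ give
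$$\Pr[b_i<-t]\ge p-\varepsilon p,\qquad\Pr[b_i>t]\le\frac{1+e^{-t\Delta}}2\,p+\varepsilon p.$$
The vector $\xi_i$ is a function of $y$ and the coordinates other than $z_i$. Privacy therefore gives
$$\Pr[b_i<-t]\le e^{7\varepsilon}\Pr[b_i>t]+\sqrt\delta.$$
Since $\sqrt\delta\le\varepsilon p$, these inequalities imply $1-e^{-t\Delta}=O(\varepsilon)$, so $t\Delta=O(\varepsilon)$. As $t\ge1$ and $\varepsilon$ is small, we must have $\Delta=d/(8\alpha)$. Hence $\alpha=\Omega(dt/\varepsilon)$. ∎

*Proof of Theorem 5.2, Item 1.* First suppose $d\ge C\Lambda$. Apply Lemma 5.4 to
$$g(z)=\frac{D}{2L_D}\sum_iz_iv_i.$$
Its hypothesis holds by Lemma 5.6(1). It suffices to prove the bound for the resulting 9-Lipschitz $f$ and rescale.

Suppose an algorithm has error $\alpha$ on $\mathcal H$. Apply Lemma 5.5 with $Y_z$ the ball of radius $\alpha+4D$ around $g(z)$. With probability at least $1/2$, we have $\operatorname{dist}_z(\mathcal B(z))\le2\tau$. In that case (7) gives $\|\mathcal B(z)-g(z)\|\le\alpha+5D+2\tau\le\alpha+4\tau$. By Lemma 5.6(2),
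$$\alpha+4\tau=\Omega\Big(\frac{D}{L_D}\cdot\frac{d\sqrt\Lambda}{\varepsilon}\Big)=\Omega\Big(\frac1\varepsilon\min\{d,\sqrt{d\Lambda\tau}\}\Big).$$
The right side is $\Omega(\tau\sqrt{d/\Lambda})$, so it absorbs the term $4\tau$ when $C$ is large.

For $d<C\Lambda$, we use a standard packing argument [HT10]. Let $d'=\min\{d,\lfloor\Lambda/4\rfloor\}$ and $j=\lfloor d'/\varepsilon\rfloor$. Choose $16^{d'}$ points in the unit ball at pairwise distance at least $1/16$. For each point, form a dataset of $j$ labeled copies of it. Let $\mathcal H$ consist of the subsets of these datasets, and let $f$ be the sum.

If $\alpha<j/32$, the balls of correct answers for these datasets are disjoint. By Fact 2.2, on the empty dataset each ball has probability at least $\frac23e^{-d'}-j\delta\ge\frac13e^{-d'}$. These probabilities sum to more than 1. Hence $\alpha\ge j/32=\Omega(d/\varepsilon)$. ∎

*Proof of Theorem 5.2, Item 2.* The function that is 0 on the empty dataset and a fixed unit vector elsewhere forces $\alpha\ge1/2$. This suffices whenever the claimed bound is $O(1)$, which includes the case $d<C\Lambda$.

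Otherwise, use the universe $[m]\times\{\pm1\}$ and the function $f(x)=L_\lambda^{-1}\sum_{(i,b)\in x}bv_i$. Lemma 5.6(1) gives $DS^f_\lambda\le1$ everywhere. Running an $(\varepsilon,\delta)$-DP algorithm on $\{(i,z_i):i\in[m]\}$ is $(2\varepsilon,4\delta)$-DP on the cube. By Lemma 5.6(2),
$$\alpha=\Omega\Big(\frac{d\sqrt\Lambda}{\varepsilon L_\lambda}\Big)=\Omega\Big(\frac{\min\{d,\sqrt{d\Lambda\lambda}\}}{\varepsilon\lambda}\Big).\qquad∎$$
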